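# Fractional guards in art galleries: sharp thresholds and a tight logarithmic gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Friedrichs, Kröller and Schmidt proved that full circulant polygons, in which every point is seen by all but at most one of $k$ guards, are star-shaped for $k\ge4$. We determine the exact worst-case guard number when "one" is replaced by any $s$. For simple polygons with fractional guard number at most $t$, we determine the worst-case guard number exactly for $t<15/8$ and prove that it is $\Theta(t\log t)$ in general. The main step is an optimal $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ lower bound for weak $\varepsilon$-nets for strips in the plane.

## 1. Introduction

Polygons are closed and may have holes; a *simple* polygon has none. Write $V(p)$ for the set of points of a polygon $P$ visible from $p$, and $\tau(P)$ for the least number of point guards that see all of $P$.

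A *fractional guard set* is a finitely supported measure $\mu$ on $P$ with $\mu(V(p))\ge1$ for all $p\in P$. Let $\tau^*(P)$ be the infimum of the total weights of such measures, and put
$$f(t)=\max\{\tau(P): P\text{ is simple and }\tau^*(P)\le t\}.$$

Call $P$ *$(k,s)$-covered* if it contains $k$ points such that every point of $P$ sees all but at most $s$ of them. Then $\tau^*(P)\le k/(k-s)$.

### Previous results

The main theorem of Fekete et al. [10] says that full circulant polygons, a class of $(k,1)$-covered polygons, have $\tau=1$ when $k\ge4$. More follows from Krasnosel'skii's theorem [16], which says that a compact planar set is star-shaped if any three of its points are seen from a common point. This gives $\tau=1$ whenever $\tau^*<3/2$.

With holes, $\tau$ is not bounded by any function of $\tau^*$ [14, 18]. For simple polygons, Kalai and Matoušek [14] showed that visibility regions have bounded VC-dimension; see also [18, 1]. The $\varepsilon$-net theorem [11] then gives $f(t)=O(t\log t)$. King and Kirkpatrick [15] obtained $O(t\log\log t)$ for guards on the perimeter.

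Lower bounds on $f$ come from *weak $\varepsilon$-nets*. These are sets of arbitrary points that pierce every range containing an $\varepsilon$-fraction of a given finite set.

- The best previous lower bound I know is $f(t)=\Omega(t\log\log t)$ along a sequence of $t$. It follows, by Lemma 5 below, from the weak-net bound for lines of Balogh and Solymosi [4], which improved on Alon [2].
- Hoshen and Samotij [12] recently proved the optimal lower bound for *strong* nets for lines, where net points must belong to the given set. This does not apply to freely placed guards: the lines in their proof can be pierced by $O(1/\varepsilon)$ points of the plane.
- Bukh, Matoušek and Nivasch [8] proved an $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ weak-net bound for *arbitrary* planar convex sets, which is still the planar record [5]. Arbitrary convex families cannot be realized as visibility regions in a simple polygon.

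### New results

The theorem of [10] is contained in the case $s=1$ of the following exact result.

**Theorem 1.** Let $k>s\ge1$. The largest guard number of a $(k,s)$-covered polygon is $1$ if $k>3s$, and $s+1$ if $k\le3s$.

The new part is the lower bound. It shows that with holes, the guard number jumps from one to unbounded exactly at $\tau^*=3/2$. Simple polygons behave differently.

**Theorem 2.** For every integer $r\ge1$, a simple polygon with $\tau^*<2-2^{-r}$ has $\tau\le r$. Moreover,
$$f(t)=\begin{cases}1,&1\le t<3/2,\\ 2,&3/2\le t<7/4,\\ 3,&7/4\le t<15/8.\end{cases}$$

Thus two guards suffice for a $(k,s)$-covered simple polygon if $k>7s/3$, and the ratio $7/3$ is sharp. The proof adapts to visibility the argument and the heptagon example of Mustafa and Ray [17] for convex sets.

Our main result closes the asymptotic gap.

**Theorem 3.** We have $f(t)=\Theta(t\log t)$ as $t\to\infty$. The largest integrality gap $\tau/\tau^*$ of a simple polygon with at most $n$ vertices is $\Theta(\log n)$. The gap remains $\Theta(\log n)$ after all the set cover and edge cover inequalities of [10] are added to the relaxation.

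This follows from a result on strips, that is, closed regions between two parallel lines.

**Theorem 4.** There is $c>0$ such that, for every sufficiently large $t$, there are a nonempty finite set $Y\subset\mathbb R^2$ and a family of at most $t^4$ strips with distinct midlines, such that:

- each strip contains at least $|Y|/t$ points of $Y$ in its interior;
- piercing all the strips requires at least $ct\log t$ points.

Hence weak $\varepsilon$-nets for strips can require $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ points, matching the upper bound of [11]. Our measures are discrete, and we make no claim about the special case of [14] in which the measure is area.

## 2. From strips to polygons

We use a version of the classical spike box; see, for example, [7].

**Lemma 5.** Let $Y$ be finite. Let $\mathcal S$ be a nonempty finite family of strips with distinct midlines, each containing at least $w$ points of $Y$ in its interior. There is a simple polygon $P\supset Y$ with $3|\mathcal S|+4$ vertices such that every point of $P$ sees at least $w$ points of $Y$, and every guard set of $P$ pierces $\mathcal S$.

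*Proof.* Choose coordinates so that no strip is vertical and $Y\subset\{x>0\}$. For $S\in\mathcal S$, let $T_S\subset S$ be the triangle with base $S\cap\{x=0\}$ and apex $p_S$ on the midline at $x=\rho+1$.

For large $\rho$, the triangle $T_S$ contains $Y\cap\operatorname{int}S$. The tips $T_S\cap\{x\ge\rho\}$ are then pairwise disjoint, because their thickness is $O(1/\rho)$ and the midlines are distinct.

Let $P$ be the union of the tips and a rectangle $[0,\rho]\times[-H,H]$, with $H$ large. Every point of $P$ lies in the rectangle or in some $T_S$. Each of these is a convex subset of $P$ containing at least $w$ points of $Y$. Finally, $V(p_S)=T_S\subset S$. ∎

## 3. Strips that are hard to pierce

Fix $d=10$ and $m=2^d=1024$, and let $L$ be a sufficiently large absolute integer. For $w\in\{1,m,m^2,\dots\}$, put $M=M_w=2^{Lw}$ and $[M]=\{1,\dots,M\}$.

We identify nonvertical lines with affine functions. A point $(x,y)$ is *within $\rho$* of a line $\lambda$ if $|y-\lambda(x)|\le\rho$.

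A *$w$-system* consists of a nonempty finite point set $X$ and a finite set $\mathcal L$ of lines with the following properties.

- **(S1)** $X\subset[0,M]^2$ and $|X|\le M$. Every line has the form $ux+c$ with $u\in[M]$ and $|c|\le M$. The intercepts of distinct parallel lines differ by more than $4$.
- **(S2)** The ratio $D=|\mathcal L|/|X|$ is at least $M^{1/m}$, and the set $U$ of slopes has $|U|\le w^3D$.
- **(S3)** Every line has at least $w$ points of $X$ within $1-1/w$.
- **(S4)** For every finite $A\subset\mathbb R^2$, the proportion of lines with no point of $A$ within $1+1/w$ is at least
$$4^{-w}\bigl(2+w-3w|A|/|X|\bigr).$$

**Proposition 6.** A $w$-system exists for every power $w$ of $m$.

For $w=1$, take $X=\{(0,0)\}$ and the lines $ux$ with $u\in[M]$. In Sections 3.1–3.4 we turn a $w$-system into a $w'$-system, where $w'=mw$.

The idea is to place copies of the old system along a very flat parabola and join matching lines in pairs of copies. This doubles the number of points near a line. We perform $d$ doublings at once. They raise the size of the coordinates to a power $O(d^2)$, while multiplying $w$ by $2^d$. This keeps $\log|X|$ linear in $w$.

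### 3.1. The construction

Put $B=M^5$ and $\Gamma=B^{2d}=M^{100}$. Define $a_1,\dots,a_d$ and $b_0,\dots,b_d$ by
$$a_1=\Gamma,\qquad a_{j+1}=a_j\Gamma/B^j,\qquad b_0=1,\qquad b_j=B^j/a_j.$$
The ratios $a_{j+1}/a_j$ and $b_j/b_{j+1}$ are positive integer powers of $B$. Also $b_ja_{j+1}=\Gamma$, $b_1=M^{-95}$ and $a_d\le M^{1000}$. We have
$$b_ia_j\in\Gamma\mathbb Z\quad(i<j),\qquad b_ja_j=B^j,\qquad b_ia_j\le 1/B\quad(i>j).\tag{1}$$
The last bound holds because $b_ia_{i-1}=B^{2i-1}/\Gamma$.

**Points.** Let $R=4M^3a_d/\Gamma$. For $n\in[M]^d$ and an integer $0\le r<R$, define the *site*
$$v(n,r)=\Bigl(\sum_j n_ja_j,\ \ \sum_j B^jn_j^2+\Gamma r\Bigr).$$
Distinct sites differ by at least $\Gamma$ in some coordinate, so the translates $v+X$ are disjoint. Let $X'$ be their union. Then $|X'|=M^dR|X|$.

**Lines.** A new line is specified by:

- an old line $\lambda(x)=ux+c$, for which we also write $s_0=u$;
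- two-element sets $E_1,\dots,E_d\subset[M]$, where $E_j$ has sum $s_j$ and product $p_j$;
- an integer $0\le q<R-R/M$.

Its equation is
$$\ell(x)=\lambda(x)+\sum_{j=1}^d\bigl(s_jb_jx-B^jp_j\bigr)+\Gamma q.\tag{2}$$
Let $\mathcal L'$ be the set of new lines. The slope of $\ell$ is $u+\eta$, where $0\le\eta\le4M^{-94}$. Its intercept has absolute value at most $\Gamma R$.

The slope determines $(s_0,\dots,s_d)$, since $s_j\le2M$ and $b_j/b_{j+1}\ge B$. Consider two different parameter choices with the same slope. If they differ in $q$ or in some $p_j$, their intercepts differ by at least $B/2$. Otherwise they differ only in $\lambda$, and their intercepts differ by more than $4$ by (S1). Thus different parameters give different lines, and parallel new lines are more than $4$ apart vertically.

Say that a point *hits* a new line if it is within $1+1/w'$ of it. We have shown:

**(H)** A point hits at most one new line for each value of $(s_0,\dots,s_d)$.

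**Corners.** By (1), the numbers
$$\sigma_j=\Gamma^{-1}\sum_{i=0}^{j-1}s_ib_ia_j\tag{3}$$
are positive integers. For $n\in[M]^d$ we have $\sum_jn_j\sigma_j\le(2M)(2Ma_d)/\Gamma=R/M$. Hence the $m$ points
$$v\Bigl(n,\ q+\sum_jn_j\sigma_j\Bigr),\qquad n\in E_1\times\dots\times E_d,$$
are distinct sites. We call them the *corners* of $\ell$.

Let $v=(v_x,v_y)$ be a corner. Substitute into (2), using (1) and $s_jn_j-p_j=n_j^2$. For every real $x_0$, this gives
$$\ell(v_x+x_0)=v_y+\lambda(x_0)+\eta x_0+e,\qquad e=\sum_{i>j}s_in_jb_ia_j\in[0,M^{-2}].\tag{4}$$

If $|x_0|\le10M$, then $|\eta x_0+e|\le1/M\le1/w-1/w'$. So each corner supplies $w$ points of $X'$ within $1-1/w'$ of $\ell$. This proves (S3).

### 3.2. A point acts essentially on one copy

**Lemma 7.** There is an absolute constant $C$, independent of $L$, with the following property. Every $z\in\mathbb R^2$ can be assigned a site $v(z)$ such that all but at most
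$$N_0=(2M)^d\bigl(1+C|U|M^{-1/3}\bigr)$$
of the new lines $\ell$ hit by $z$ satisfy both of these conditions:

- $v(z)$ is a corner of $\ell$;
- $z-v(z)$ is within $1+1/w$ of the old line $\lambda$ of $\ell$.

*Proof.* Write $z=(x,y)$. Whenever the argument does not define $v(z)$, choose it arbitrarily.

*Far points.* Suppose $|x|>10\Gamma R$. Two new lines with different $u$ have slopes differing by at least $1/2$, so their values at $x$ differ by more than $5\Gamma R-2\Gamma R>4$. Thus all lines hit by $z$ have the same $u$. By (H), there are at most $(2M)^d$ of them.

From now on, assume $|x|\le10\Gamma R=40M^3a_d$. Put $x_d=x$. For $j=d,\dots,1$, define
$$\xi_j=x_j/a_j,\qquad \nu_j=\text{an integer nearest to }\xi_j,\qquad x_{j-1}=x_j-\nu_ja_j.$$
Say that a line *passes level $j$* if $\nu_j\in E_j$ and $|\xi_j-\nu_j|\le M^{-2}$.

*Lines that fail a level.* Fix $j\in[d]$, and fix $s_i$ for all $i\in\{0,\dots,d\}\setminus\{j\}$. Let $\mathcal F$ consist of the lines hit by $z$ that have these values, pass all levels above $j$, and fail level $j$. We claim that $|\mathcal F|=O(M^{2/3})$. We may assume $|\mathcal F|\ge2$.

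By (1), $b_jx\equiv b_jx_j=B^j\xi_j\pmod\Gamma$. Moreover,
$$|B^j\xi_j|\le\Gamma M^{-2}.$$
For $j<d$, this holds because $b_jx_j=\Gamma(\xi_{j+1}-\nu_{j+1})$ and level $j+1$ is passed. For $j=d$, it follows from $|\xi_d|\le40M^3$.

For $i>j$, all lines in $\mathcal F$ have the same pair $E_i=\{\nu_i,s_i-\nu_i\}$. Subtract the values at $x$ of two lines in $\mathcal F$, writing $\Delta$ for differences of parameters. For some integer $h$, we obtain
$$\Bigl|B^j(\xi_j\Delta s_j-\Delta p_j)-\sum_{1\le i<j}B^i\Delta p_i+\Delta c+\Gamma h\Bigr|\le4.$$
The terms other than $\Gamma h$ have total absolute value at most $2\Gamma/M+2M^2B^d+2M<\Gamma-4$. Therefore $h=0$, and
$$|\xi_j\Delta s_j-\Delta p_j|\le\frac{2M^2B^{j-1}+2M+4}{B^j}\le M^{-2}.\tag{5}$$

For any three lines in $\mathcal F$, (5) bounds the integer determinant $\Delta s_j\,\Delta'p_j-\Delta's_j\,\Delta p_j$ by $4/M<1$ in absolute value. So this determinant vanishes. By (H), the lines in $\mathcal F$ have distinct values of $s_j$. Hence all their pairs $(s_j,p_j)$ satisfy one equation $p=\alpha s-\beta$, and (5) gives $|\alpha-\xi_j|\le M^{-2}$.

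Writing $E_j=\{n,n'\}$, this equation becomes
$$(n-\alpha)(n'-\alpha)=\alpha^2-\beta.$$
If the right side were zero, then $\alpha\in E_j$ would be an integer. It would equal $\nu_j$, and the line would pass level $j$. So the equation describes a nondegenerate hyperbola.

This hyperbola contains $O(M^{2/3})$ points of $[M]^2$, by Jarník's argument [13]. Along either branch, the differences of consecutive lattice points are distinct and have total $\ell_1$-length at most $2M$. On the other hand, $N$ distinct nonzero integer vectors have total length $\Omega(N^{3/2})$. This proves the claim.

Summing over $j$ and the fixed values, $O\bigl(d|U|(2M)^{d-1}M^{2/3}\bigr)$ lines hit by $z$ fail some level.

*Lines that pass every level.* Each such line hit by $z$ has a corner $v=v(\nu,r)$ with $x=v_x+x_0$ and $|x_0|\le\Gamma M^{-2}$. By (4),
$$|y-v_y|\le(M+1)|x_0|+M+3<\Gamma/2.$$
The sites $v(\nu,r)$ are spaced $\Gamma$ apart vertically. Hence this corner is the same for all these lines, and we call it $v(z)$.

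If $|x_0|\le10M$, then (4) shows that $z-v(z)$ is within $1+1/w'+1/M\le1+1/w$ of $\lambda$, as required.

If $|x_0|>10M$, then by (4), two of these lines with different $u$ would have values at $x$ differing by more than $5M-2M-1>4$. So they all have the same $u$. By (H) there are at most $(2M)^d$ of them, and we count them as exceptions. ∎

### 3.3. Many lines avoid a small set

First note that
$$D':=\frac{|\mathcal L'|}{|X'|}=D\Bigl(\frac{M-1}{2}\Bigr)^d\Bigl(1-\frac1M\Bigr)\ge D(M/4)^d.\tag{6}$$

We now prove (S4). Let $A$ be finite and put $\gamma=|A|/|X'|$. We may assume $\gamma<1$, since otherwise the claimed bound is nonpositive.

For each site $v$, let $A_v=\{z-v:z\in A,\ v(z)=v\}$. Call a pair $(\lambda,v)$ *free* if no point of $A_v$ is within $1+1/w$ of $\lambda$. Averaging the old (S4) over the sites shows that the proportion $\delta$ of free pairs satisfies
$$\delta\ge4^{-w}(2+w-3w\gamma).\tag{7}$$

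Call a new line *free* if $(\lambda,v)$ is free for each of its corners $v$. We count free lines by repeated Cauchy–Schwarz, as in Erdős's box theorem [9].

Fix $\lambda$. Let $\chi(n;r)$ be the indicator that $(\lambda,v(n,r))$ is free, with $r$ read modulo $R$, and let $\delta_\lambda$ be its mean. Choose $n_j^0,n_j^1\in[M]$ for $j\in[d]$, and $q\in\{0,\dots,R-1\}$, all independently and uniformly. Put $s_j=n_j^0+n_j^1$ and define $\sigma_j$ by (3). For $0\le j\le d$, set
$$\Pi_j=\prod_{\omega\in\{0,1\}^j}\chi\Bigl(n_1^{\omega_1},\dots,n_j^{\omega_j},n_{j+1}^0,\dots,n_d^0;\ q+\sum_{i=1}^jn_i^{\omega_i}\sigma_i\Bigr).$$

Then $\mathbb E\Pi_0=\delta_\lambda$. For $j\ge1$, split $\Pi_j=H_0H_1$ according to the value of $\omega_j$. The numbers $\sigma_1,\dots,\sigma_j$ do not depend on $n_j^0,n_j^1$. So, conditionally on all other variables, $H_0$ and $H_1$ are independent and identically distributed. Therefore
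$$\mathbb E\Pi_j\ge(\mathbb EH_0)^2=(\mathbb E\Pi_{j-1})^2,$$
where the equality follows by shifting $q$ by $n_j^0\sigma_j$ modulo $R$. Thus $\mathbb E\Pi_d\ge\delta_\lambda^m$. If $\lambda$ is also chosen uniformly, convexity gives $\mathbb E\Pi_d\ge\delta^m$.

With probability at least $1-(d+1)/M$, we have $q<R-R/M$ and $n_j^0\ne n_j^1$ for all $j$. Conditioned on this event, the parameters give a uniformly random new line, and $\Pi_d$ is the indicator that it is free. So the proportion of free lines is at least $\delta^m-(d+1)/M$.

A free line hit by $z\in A$ must be one of the exceptions in Lemma 7. These exceptions form a proportion at most $|A|N_0/|\mathcal L'|\le N_0/D'$ of all new lines. By (6) and (S2),
$$\frac{d+1}{M}+\frac{N_0}{D'}\le\frac{d+1}{M}+8^d\bigl(M^{-1/m}+Cw^3M^{-1/3}\bigr)\le4^{-mw}.$$
Since $M=2^{Lw}$, one sufficiently large $L$ makes the last inequality hold for all $w\ge1$.

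Finally, apply $y^m\ge1+m(y-1)$ to $y=4^w\delta\ge0$, and use (7). The proportion of new lines not hit by $A$ is at least
$$\delta^m-4^{-w'}\ge4^{-w'}(m+w'-3w'\gamma).$$
This implies (S4).

### 3.4. The remaining properties

By (6), $D'\ge M=M_{w'}^{1/m}$. The number of new slopes is at most
$$|U|(2M)^d\le w^38^dD'=(w')^3D'.$$
This proves (S2).

For (S1), apply the map $(x,y)\mapsto(b_dx,y)$. It preserves vertical distances, intercepts and (S2)–(S4). The slopes become positive integers at most $2M/b_d\le2M^{1001}$. The coordinates of $X'$ are nonnegative. They and the absolute values of the intercepts are at most $\Gamma R\le4M^{1003}$. Also $|X'|\le M^{11}R\le4M^{914}$.

All these bounds are below $M^{1024}=M_{w'}$. The separation of parallel lines was proved in Section 3.1. This completes the proof of Proposition 6. ∎

### 3.5. Proof of Theorem 4

Let $w$ be the largest power of $m$ with $M=M_w\le t$. Then $w>(\log_2t)/(Lm)$.

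Take a $w$-system and replace each line $\lambda$ by the strip $|y-\lambda(x)|\le1$. By (S1), there are at most $M^2$ strips. By (S3), each contains at least $w$ points of $X$ in its interior. By (S4), piercing them requires more than $|X|/3$ points.

Put $N=\lfloor tw/|X|\rfloor$. Since $|X|\le t$, we have $N\ge tw/(2|X|)$. Take $N$ copies of the configuration, translated vertically by $h_i=(10M)^i$ for $1\le i\le N$, and let $Y$ be the union of their point sets. Then $|Y|\le tw$, the midlines are distinct, and there are at most $NM^2\le t^4$ strips.

No point $(x,y)$ lies in strips from three copies $i<j<l$. Indeed, if the first two strips have slopes $u_i,u_j$, then
$$|(u_i-u_j)x-(h_j-h_i)|\le2M+2.$$
This forces $u_i\ne u_j$ and $|x|\le h_j$. The last two strips then give $h_l-h_j\le Mh_j+2M+2$, contradicting $h_l\ge10Mh_j$.

Piercing all the strips therefore requires at least
$$\frac{N|X|}{6}\ge\frac{tw}{12}\ge\frac{t\log_2t}{12Lm}$$
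points. ∎

## 4. Proof of Theorem 3

Apply Lemma 5 to the strips just constructed. Giving each point of $Y$ weight $1/w$ defines a fractional guard set $\mu$ of weight at most $t$. The polygon has at most $3t^4+4$ vertices and needs $\Omega(t\log t)$ guards. This proves the lower bounds on $f$ and on the gap. The upper bounds follow from $f(t)=O(t\log t)$ [11, 14] and $\tau^*\le n$.

For a nonempty finite set $W\subset P$, the set cover and edge cover inequalities of [10] are
$$\mu\Bigl(\bigcup_{p\in W}V(p)\Bigr)+\mu\Bigl(\bigcap_{p\in W}V(p)\Bigr)\ge2,
\qquad
\mu\Bigl(\bigcup_{p\in W}V(p)\Bigr)\ge\Bigl\lceil\frac{|W|}2\Bigr\rceil.$$
The second is imposed only when no point sees three members of $W$.

For any fractional guard set, the union has weight at least $1$, and in the second situation at least $|W|/2$. So $2\mu$ satisfies all these inequalities. Its individual weights $2/w$ are at most $1$ for large $t$. The strengthened relaxation therefore has value at most $2t$. ∎

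## 5. Proof of Theorem 2

Give the simple polygon $P$ its shortest-path metric. Gluing the triangles of a triangulation shows that it is a CAT(0) space [6, II.11]. We use the following standard consequences [6, II.1–2]:

- Geodesics are unique and depend continuously on their endpoints.
- Local geodesics are geodesics.
- Balls are geodesically convex.
- A nonempty closed geodesically convex set has a unique point nearest to any given point.

The next two facts are also standard; we include proofs.

**Lemma 8.** (a) Every $V(p)$ is geodesically convex. (b) A finite family of geodesically convex subsets of $P$ has a common point if any three members do.

*Proof.* (a) Let $a,b\in V(p)$. If $p,a,b$ are collinear, then $[a,b]\subset V(p)$. Otherwise, let $T$ be the Euclidean triangle $pab$. Let $K$ be the Euclidean convex hull of $a$, $b$ and the closure of $T\setminus P$, and let $\pi$ be the boundary chain of $K$ from $a$ to $b$ that faces $p$.

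For $z\in\pi$, the segment $[p,z)$ either misses $K$ or lies in $[p,a]\cup[p,b]$. So $\pi\subset V(p)$. At each bend of $\pi$, the exterior of $P$ touches $\pi$ from within the convex angle. Hence $\pi$ is locally shortest, and so it is the geodesic from $a$ to $b$.

(b) By induction, consider $n\ge4$ sets of which any $n-1$ meet. For $i=1,\dots,4$, choose $x_i$ in all sets except possibly the $i$th. Successive geodesic coning gives a continuous map from a tetrahedron to $P$ that sends vertex $i$ to $x_i$. It maps each face into every geodesically convex set containing the images of that face's vertices.

By the topological Radon theorem [3], any continuous map from a tetrahedron to the plane sends two disjoint faces to intersecting sets. Each of our $n$ sets contains the image of one of these two faces, so it contains the intersection point. ∎

**Upper bound.** We prove the following statement by induction on $r\ge0$. Let $\mathcal C$ be a finite family of compact geodesically convex sets. If a measure $\mu$ of total weight $t<2-2^{-r}$ gives each member weight at least $1$, then $r$ points pierce $\mathcal C$.

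For $r=0$ the family is empty. Let $r\ge1$ and $\mathcal C\neq\emptyset$. Any two members, possibly equal, intersect in weight at least $2-t>0$. Fix $o\in P$, and choose $C_1,C_2\in\mathcal C$ so that $I=C_1\cap C_2$ is as far from $o$ as possible. Let $z$ be the point of $I$ nearest to $o$, and let $K$ be the closed ball about $o$ through $z$.

If $C\in\mathcal C$ meets $I$, then any three of $C,C_1,C_2,K$ meet. By Lemma 8(b), all four meet. Since $I\cap K=\{z\}$, we get $z\in C$.

Thus every member that misses $z$ is disjoint from $I$. Deleting the weight on $I$ leaves total weight at most $2t-2<2-2^{-(r-1)}$. By induction, $r-1$ points pierce the members that miss $z$.

Now take a fractional guard set $\mu$ of weight below $2-2^{-r}$. There are finitely many traces $Z=V(p)\cap\operatorname{supp}\mu$. For each, let $C_Z$ be the intersection of all visibility regions containing $Z$. By Lemma 8(a), the statement applies to the sets $C_Z$, and any set piercing them guards $P$.

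**Lower bounds.** Three thin strips around the side lines of a triangle have no common point, and each contains two vertices. Lemma 5 gives $f(3/2)\ge2$.

Next let $v_i=(\cos\frac{2\pi i}7,\sin\frac{2\pi i}7)$, with indices modulo $7$. Let $Q_i$ be the strip between the lines $v_iv_{i+3}$ and $v_{i+1}v_{i+2}$. Let $S_i$ be the strip between $v_{i-1}v_{i+1}$ and $v_{i-2}v_{i+2}$. These 14 strips have distinct midlines, and each contains four of the seven vertices.

Suppose two points pierce them. Since $i\mapsto i+4$ is an odd cycle, one of the points lies in $Q_i\cap Q_{i+4}$ for some $i$. By symmetry, take $i=0$. Direct calculation gives
$$Q_0\cap Q_4\subset\{|y|\le(x-1)/4\},\qquad S_0\subset\{-0.23<x<0.63\},$$
$$Q_1\subset\{y\ge\kappa(x-x_*)\},\qquad Q_3\subset\{-y\ge\kappa(x-x_*)\},$$
where $\kappa\approx0.797$ and $x_*\approx-0.357$.

The first point has $x\ge1$ and lies in none of $Q_1,Q_3,S_0$. The second cannot lie in all three, because $Q_1\cap Q_3\subset\{x\le x_*\}$. This is a contradiction.

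An infeasible finite system of closed linear inequalities remains infeasible when relaxed slightly. So we may widen the strips, and they still cannot be pierced by two points. Lemma 5 now gives a $(7,3)$-covered simple polygon with $\tau\ge3$. Hence $f(7/4)\ge3$. ∎

## 6. Proof of Theorem 1

Any $s+1$ of the $k$ points guard the polygon. If $k>3s$, any three points are seen by a common guard, so Krasnosel'skii's theorem gives $\tau=1$.

It remains to construct a $(3s,s)$-covered polygon with $\tau>s$. Smaller values of $k$ follow by discarding guards.

Let $K=[-2,2]^2$. Let $e_1,e_2,e_3$ be unit vectors at mutual angles of $120^\circ$, and let $T$ be the open triangle with these vertices. Let $G$ consist of $s$ distinct guards within distance $1/10$ of each $e_i$. Every hole will have the form $c+\delta T$ with $|c|,\delta\le1/10$. A hole *hides* $g$ from $q$ if it meets $[q,g]$.

**One hole.** A point outside the hole lies in one of the half-planes $\{y:\langle y-c,e_i\rangle\le-\delta/2\}$. This half-plane misses the hole and contains the $2s$ guards near the other two vectors. So one hole hides at most $s$ guards from any point outside it.

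This settles $s=1$, since a polygon with a hole is not star-shaped. Assume $s\ge2$.

**A gadget against one tuple.** Fix $A\in K^s$. Choose $p_0$ with $|p_0|<1/10$ on no line through two distinct points of $A\cup G$. For each distinct point $a$ of $A$, choose a positive multiple $c_a$ of $a-p_0$. Choose these generically, so that no difference $c_a-c_{a'}$ with $a\neq a'$ is parallel to any $g-p_0$ with $g\in G$. The *gadget* at $p$ consists of the holes
$$p+\rho(c_a+\theta T).$$

We claim that if $\theta$, $\rho$ and $|p-p_0|$ are small enough, the gadget hides at most $s$ guards from any point $q\in K$ outside its holes.

Suppose not. Take a sequence of counterexamples with $\theta,\rho\to0$ and $p\to p_0$, in which the pattern of which holes hide which guards is constant. Put $q^*=(q-p)/\rho$. If hole $a$ hides $g$, then $q^*$ lies on a line converging to the line through $c_a$ with direction $g-p_0$.

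There are at most $s$ holes, so some hole $a$ hides two guards. Their limiting directions are not parallel, so $q^*\to c_a$. One hole hides at most $s$ guards, so another hole $a'$ hides some guard $g$. In the limit, $c_a-c_{a'}$ is parallel to $g-p_0$. This contradiction proves the claim.

Fix such a $\theta$, small enough that the closures of the holes are disjoint and avoid $p$. The holes are open and centred on the rays in the directions $a-p_0$. So there are open neighbourhoods $N_A$ of $p_0$ and $W_A$ of $A$ with the following property. For all $p\in N_A$ and all sufficiently small $\rho$, the claim holds and the gadget hides every entry of every tuple in $W_A$ from $p$.

**Combining gadgets.** By compactness, finitely many neighbourhoods $W_{A_1},\dots,W_{A_n}$ cover $K^s$. Choose distinct points $p_i\in N_{A_i}$ generically. Then three lines $gp_i$, $g'p_j$, $g''p_l$ through distinct guards have no common point unless $i=j=l$.

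Place gadget $i$ at $p_i$, using one small $\rho$ for all of them. Let $P$ be $K$ with all the holes removed. Every $s$-tuple of points misses some $p_i\in P$, so $\tau(P)>s$.

Suppose that for arbitrarily small $\rho$, some $q\in P$ has at least $s+1\ge3$ hidden guards. Assign to each hidden guard a gadget that hides it. By the claim, these gadgets are not all the same. So there are three guards $g,g',g''$ hidden by gadgets $i,j,l$ that are not all equal.

Pass to a subsequence $\rho\to0$ on which these choices are fixed and $q$ converges. The limit of $q$ lies on all three lines $gp_i$, $g'p_j$, $g''p_l$, a contradiction. Hence $P$ is $(3s,s)$-covered for small $\rho$. ∎
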